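# Free \*-continuous Kleene ω-algebras exist, and their word problem is not projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik, Fahrenberg and Legay described the free *finitary* \*-continuous Kleene ω-algebras as algebras of languages. They left open the existence and the description of the free non-finitary algebras. We construct these algebras and show that, on every nonempty set of generators, they differ from the language model. On two generators their word problem is complete for the inductive sets. It is therefore not projective, and no projectively definable semantics describes the free algebra. On one generator the word problem is $\mathbf\Sigma^1_2$.

## 1. Introduction

We work in ZFC. A *\*-continuous Kleene algebra* is an idempotent semiring $(S,\vee,\cdot,\bot,1)$ with a star satisfying $xy^*z=\bigvee_n xy^nz$. The free one on a set $A$ is the algebra $\mathrm{Reg}(A)$ of regular languages [7]. For languages we write $+$ for union and $1$ for the empty word, and we identify words with singletons.

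A *\*-continuous Kleene ω-algebra* [1] consists of such an $S$, a left $S$-semimodule $V$, and an infinite product $\prod:S^{\mathbb N}\to V$ satisfying:

- **Ax0.** $xy^*v=\bigvee_n xy^nv$ for $v\in V$.
- **Ax1.** $\prod_n x_n=x_0\prod_n x_{n+1}$.
- **Ax2.** The product is unchanged by *regrouping*, that is, by cutting the sequence into consecutive finite, possibly empty, blocks and multiplying out each block.
- **Ax3.** $\prod_n x_n(y\vee z)=\bigvee_{x'_n\in\{y,z\}}\prod_n x_nx'_n$.
- **Ax4.** $\prod_n x^*y_n=\bigvee_{k_n\ge0}\prod_n x^{k_n}y_n$.

Call this class $\mathbf K$. The proof of [1, Lemma 4.4] uses Ax4 with a factor in front:

- **Ax4⁺.** $s\prod_n x^*y_n=\bigvee_{k_n\ge0}s\prod_n x^{k_n}y_n$.

I do not know whether Ax4⁺ follows from the printed axioms, so I also treat the subclass $\mathbf K^+$ that it defines. Adding $1^\omega=\bot$ gives the classes $\mathbf K_0$ and $\mathbf K_0^+$.

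### Previous results

A sequence is *finitary* if its entries lie in a finitely generated multiplicative submonoid. The freeness theorem of Ésik, Fahrenberg and Legay [1, Theorem 5.4] concerns algebras in which only finitary sequences have products. It identifies the second sort of the free algebra with the finite unions of finitary products of regular languages. Their conclusion states:

> "A characterization of the free (non-finitary) \*-continuous Kleene ω-algebras (and whether they even exist) is left open."

The journal version with Quaas [2] also characterizes the free finitary algebras. The general constructions in [3] and [10] concern operations of finite arity. I know of no earlier solution of the non-finitary problem.

### New results

For $z=(Z_n)\in\mathrm{Reg}(A)^{\mathbb N}$, write $[z]=\prod Z_n$. A *term* is a finite list $F$ of such sequences, with value $[F]=\bigvee_{z\in F}[z]$. Its *language* consists of the words $u_0u_1\cdots$ with $u_n\in Z_n$ for some $z\in F$. For $\mathbf K_0$ and $\mathbf K_0^+$, only infinite words are kept.

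The *word problem* is the set of pairs of terms with equal values in the free algebra. For countable $A$ it is a subset of a Polish space, with $\mathrm{Reg}(A)$ discrete.

Put $\mathcal N=\mathbb N^{\mathbb N}$. A subset $P$ of a Polish space is *inductive* if there is a projective relation $W$ with the following property. Players I and II alternately choose $\gamma_0,\gamma_1,\ldots\in\mathcal N$, and $p\in P$ if and only if I can force $W(p,\langle\gamma_0,\ldots,\gamma_{i-1}\rangle)$ to hold for some $i$. This is Moschovakis's game description of positive inductive definability [8]; we take it as the definition.

An inductive set is *complete* if every inductive subset of $2^{\mathbb N}$ is a continuous preimage of it. Every projective set is inductive. Since the projective hierarchy is strict [9], a complete inductive set is not projective.

**Theorem.** *The following hold for each of $\mathbf K,\mathbf K^+,\mathbf K_0,\mathbf K_0^+$.*

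1. *The free algebra on any set $A$ exists. Its first sort is $\mathrm{Reg}(A)$, and its second sort consists of the values of terms. For $\mathbf K^+$ and $\mathbf K_0^+$, the second sort is the semilattice of finitely generated saturated sets defined in §2.*
2. *If $a\in A$, then $\prod_n a^{n+1}\not\le\prod_n(1+a^{n+1})$ in the free algebra. Thus the language model is not free, and the infinite product is not monotone.*
3. *If $A$ is countable and $|A|\ge2$, the word problem is complete inductive. More precisely, over $\{a,b\}$ there are a regular language $J$ and computable sequences $\xi,\eta$, with $\eta$ finitary, such that the set of $t\in2^{\mathbb N}$ satisfying*
$$[\xi]\ \le\ [\eta]\ \vee\ J\prod_{m\ge1}\bigl(a+t(m)J\bigr)\tag{$*$}$$
*is complete inductive. Here $0J=\emptyset$ and $1J=J$.*
4. *If $|A|=1$, the word problem is $\mathbf\Sigma^1_2$.*

Existence follows by a standard construction; the main result is part 3. For comparison, the language of a term is analytic, uniformly in the term, so equality of languages is only $\mathbf\Pi^1_2$. Part 2 corrects the remark in [1, §4] that these algebras are always ordered ω-semigroups. Adding monotonicity as an axiom gives a different class, which is not studied here.

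## 2. The free algebras

### Existence and the upper bound

Fix one of the four classes. Put $X\cdot z=(X,Z_0,Z_1,\ldots)$, and apply this operation to terms memberwise. Interpret $\vee$ on terms as union, $\bot$ as the empty term, and $\prod Z_n$ as $\{z\}$. Let $\preceq$ be the least preorder on terms closed under these rules:

- If $F\subseteq G$, then $F\preceq G$.
- If $F_1,F_2\preceq G$, then $F_1\cup F_2\preceq G$.
- If $F\preceq G$, then $X\cdot F\preceq X\cdot G$.
- For each instance $F=\bigvee_iF_i$ of an axiom of the second sort, $F_i\preceq F$ for all $i$. Moreover, if $F_i\preceq G$ for all $i$, then $F\preceq G$.

In the last rule, equations such as the semimodule laws count as suprema with one index.

By construction, $\mathrm{Reg}(A)$ together with the ordered quotient of the terms belongs to the class. Given $(S,V)$ in the class, a map $A\to S$ extends uniquely to a homomorphism $h:\mathrm{Reg}(A)\to S$. The evaluation $F\mapsto\bigvee_{z\in F}\prod h(Z_n)$ preserves the operations. It respects $\preceq$ because every rule is sound in $(S,V)$. The extension is unique because $A$ generates the algebra. So this algebra is free.

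For countable $A$, rule instances are coded by reals, and being the conclusion or a premise of an instance is a Borel condition. Consider the following game, starting at a pair $(F,G)$. Player I names a rule instance whose conclusion is the current pair, and II replaces the pair by one of its premises. The first player who fails to move legally loses, and II wins infinite plays.

The pairs from which I wins form a set closed under the rules. From an underivable pair, II can always move to an underivable pair. Hence I wins exactly when $F\preceq G$. Letting II first choose between $(F,G)$ and $(G,F)$ shows that **the word problem is inductive**.

### Expanding a repeated factor

**Lemma 1.** *Let $(S,V)\in\mathbf K$, let $(s_n)\in S^{\mathbb N}$, and let $M\subseteq\mathbb N$.*

(a) *If $s_n=u\vee v$ for all $n\in M$, then $\prod s_n$ is the supremum of the products obtained by replacing each of these entries by $u$ or $v$.*

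(b) *If $s_n\le t_n$ for all $n$, and only finitely many distinct pairs $(s_n,t_n)$ have $s_n\ne t_n$, then $\prod s_n\le\prod t_n$.*

(c) *Suppose $(S,V)\in\mathbf K^+$, $h:\mathrm{Reg}(A)\to S$ is a homomorphism, and $s_n=h(R)$ for all $n\in M$. Then $\prod s_n$ is the supremum of the products obtained by replacing each of these entries by some $h(r_n)$ with $r_n\in R$.*

Part (c) is essentially [1, Lemma 4.4].

*Proof.* For infinite $M$, part (a) is Ax3 after regrouping. For finite $M$, use Ax1 and distributivity, one position at a time. For (b), apply (a) once for each pair, using $t_n=s_n\vee t_n$.

In $\mathbf K^+$, the argument for (a), with Ax4⁺ and Ax0, expands entries equal to $u^*$ into powers of $u$. Now prove (c), for all sequences and all $M$, by induction on an expression for $R$. The empty language and single words are immediate. For a union, apply (a) and then the two induction hypotheses in turn. For a concatenation, split the entries by Ax2 and apply the two hypotheses. For a star, expand into powers, split the positive powers by Ax2, and apply the hypothesis. ∎

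### Saturated sets

Suppose $Z_n=R$ for all $n\in M$. An *$M$-selection* of $z$ replaces each $Z_n$ with $n\in M$ by a word of $R$. A set $I\subseteq\mathrm{Reg}(A)^{\mathbb N}$ is *saturated* if:

- **(S1)** whenever $z'$ is a regrouping of $z$, we have $z\in I\iff z'\in I$;
- **(S2)** whenever $z$ is constant on $M$, we have $z\in I$ if and only if all its $M$-selections lie in $I$.

For $\mathbf K_0^+$ we also require:

- **(S0)** every sequence $(X,1,1,\ldots)$ lies in $I$.

Let $\mathrm{cl}(F)$ be the least saturated set containing $F$. The following construction is in the style of the ideal completions of [7].

**Proposition 2.** *The free algebra of $\mathbf K^+$, or of $\mathbf K_0^+$, has second sort $\{\mathrm{cl}(F):F\text{ finite}\}$, ordered by inclusion, with*
$$X\,\mathrm{cl}(F)=\mathrm{cl}(X\cdot F),\qquad \prod Z_n=\mathrm{cl}\{z\}.$$
*In particular, $[z]\le[F]$ if and only if $z\in\mathrm{cl}(F)$.*

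*Proof.* If $I$ is saturated, so is $\{z:X\cdot z\in I\}$. Hence the action is well defined. The join of $\mathrm{cl}(F)$ and $\mathrm{cl}(G)$ is $\mathrm{cl}(F\cup G)$.

To verify an axiom, it suffices to show that a saturated $I$ contains the sequences on its left exactly when it contains all those on its right. By (S2), $X\cdot z\in I$ if and only if $u\cdot z\in I$ for all $u\in X$. Together with (S1), this gives the semimodule laws and Ax0–Ax2.

For Ax3, by (S1) and (S2), both conditions say that $I$ contains every $(X_0,r_0,X_1,r_1,\ldots)$ with $r_n\in Y+Z$. For Ax4⁺ with front factor $P$, both say that $I$ contains every $(P,r_0,Y_0,r_1,Y_1,\ldots)$ with $r_n\in X^*$. To see this for the right side, first split each $X^{k_n}$ into copies of $X$. Condition (S0) gives $1^\omega=\bot$.

Thus the structure belongs to the class, so $[z]\le[F]$ in the free algebra implies $z\in\mathrm{cl}(F)$. Conversely, $\{z:[z]\le[F]\}$ is saturated, by Lemma 1(c) and the axioms, and so it contains $\mathrm{cl}(F)$. ∎

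This proves part 1.

Proposition 2 recovers the language description on finitary terms. Indeed, a finitary sequence is a regrouping of one with finitely many distinct entries. Finitely many uses of (S2) reduce it to sequences of words. Two sequences of words with the same concatenation are connected by regroupings.

## 3. One generator

An inequality holds in a free algebra exactly when it holds throughout the class under every assignment. Unused generators are therefore irrelevant. In this section $A=\{a\}$.

**Proof of part 2.** For nonempty $X\subseteq a^*$, let $\mu(X)$ be the least length of a word in $X$. Let $\delta(X)$ be the difference between its two least lengths, with $\delta(X)=\infty$ for a singleton. Then
$$\mu(XY)=\mu(X)+\mu(Y),\qquad \delta(XY)=\min\{\delta(X),\delta(Y)\}.$$
Let $I$ consist of the sequences with an empty entry, together with those satisfying $\sum\mu(Z_n)<\infty$ and $\delta(Z_n)\to\infty$.

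Conditions (S0) and (S1) hold. Condition (S2) is immediate if some entry is empty, if $M$ is finite, or if $R=1$. In the remaining case, $\mu(R)>0$ or $\delta(R)<\infty$, so $z\notin I$. Selecting a nonempty word of $R$ throughout $M$ also gives a sequence outside $I$.

Thus $I$ is saturated. It contains $(1+a^{n+1})_n$ but not $(a^{n+1})_n$. The inequality therefore fails in an algebra of $\mathbf K_0^+$, which belongs to all four classes. ∎

**Proof of part 4.** Since $\mathrm{Reg}(\{a\})$ is commutative, the factor $s$ in Ax4⁺ can be absorbed into $y_0$. The free algebras of $\mathbf K$ and $\mathbf K_0$ therefore satisfy Ax4⁺, and Proposition 2 applies in all four cases.

We claim that two $M$-selections are connected by regroupings whenever their selected words have the same total length in $\mathbb N\cup\{\infty\}$. For a finite total, multiply out a long initial segment.

For an infinite total, regroup the selections as $(X_na^{k_n})_n$ and $(X_na^{k'_n})_n$. Choose $0=m_0<m_1<\cdots$ so that the numbers
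$$e_l=\sum_{n<m_l}k_n\quad(l\text{ even}),\qquad e_l=\sum_{n<m_l}k'_n\quad(l\text{ odd})$$
are nondecreasing. Put $W_l=X_{m_l}\cdots X_{m_{l+1}-1}a^{e_{l+1}-e_l}$. Then $(W_0W_1,W_2W_3,\ldots)$ regroups the first selection, and $(W_0,W_1W_2,\ldots)$ regroups the second. Both regroup $(W_l)$, which proves the claim.

To infer $z$ from its selections, it is therefore enough to have one selection of each possible total length. Hence $z\in\mathrm{cl}(F)$ if and only if $z$ has a countable well-founded derivation tree from $F$. Such a tree is coded by a real, and its correctness and well-foundedness are $\mathbf\Pi^1_1$ conditions. The word problem is thus $\mathbf\Sigma^1_2$. ∎

## 4. Encoding a game

It remains to prove hardness in part 3. From now on $A=\{a,b\}$. Fix an inductive set $P\subseteq2^{\mathbb N}$.

**Lemma 3.** *There is an open set $U\subseteq2^{\mathbb N}\times\mathcal N^{\mathbb N}$ such that $p\in P$ if and only if I can force $(p,\gamma)\in U$.*

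*Proof.* Write the projective relation $W(p,s)$ in the form
$$\exists\alpha_1\forall\beta_1\cdots\exists\alpha_m\forall\beta_m\ \ (p,s,\vec\alpha,\vec\beta)\in U_0,$$
with $U_0$ open and quantifiers over $\mathcal N$. Modify the game so that I may, at any of his turns, stop the play and name an initial segment $s$ of the current position. The players then choose the $\alpha$'s and $\beta$'s. Player I wins if he has stopped and the result lies in $U_0$. This payoff is open. He can force a win after naming $s$ exactly when $W(p,s)$ holds. ∎

Call this game $\mathcal G_p$. Open games on any set of moves are determined [6], so II has a winning strategy when $p\notin P$.

Write $U$ as a union of boxes $B_m$, indexed by a subset of $\mathbb N$. A box $(\rho;\sigma_0,\ldots,\sigma_r)$ requires that the finite string $\rho$ be a prefix of $p$, and that $\sigma_i$ be a prefix of $\gamma_i$ for each $i\le r$.

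The idea of the reduction is as follows. The product $\xi$ will have infinitely many factors, each with its own gap. Filling gaps simultaneously forces a case distinction through Ax3. The choice of gaps to fill encodes a move of I, and the resulting case encodes a move of II.

### 4.1 Cells and markings

Let $\Lambda_j$ be the set of strings over $\{0,\ldots,j\}$ of length at most $j$. For $\alpha\in\mathcal N$, let $\alpha|_j$ be its longest prefix in $\Lambda_j$. The length of $\alpha|_j$ tends to infinity with $j$.

A *cell* is a triple $(j,i,\sigma)$ with $i\le j$ and $\sigma\in\Lambda_j$. We call $j$ its *column*, $i$ its *round*, and $\sigma$ its *label*. The cells with given $j,i$ form the *group* $(j,i)$. Enumerate the cells lexicographically, and so identify them with the natural numbers.

A *marking* is a sequence $k\in\{0,1,2\}^{\mathbb N}$. A *1-cell* is a cell marked 1. A group is *answered* if it contains a 1-cell. The marking is *legal* if, in every column:

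- **(L1)** the answered groups form an initial segment;
- **(L2)** the first unanswered group, if there is one, contains a 0 when its round is even, and contains only 0's when its round is odd.

Legality can be checked from left to right with 16 states. One records the set of marks seen in the current group, and whether an earlier group of the current column was unanswered. Thus there are computable transition relations
$$\Delta_n\subseteq\{1,\ldots,16\}\times\{0,1,2\}\times\{1,\ldots,16\}$$
such that $k$ is legal if and only if some sequence $(q_n)$ satisfies $(q_n,k_n,q_{n+1})\in\Delta_n$ for all $n$. We arrange that every transition of $\Delta_0$ starts in state 16.

A *certificate* for $p$ is a sequence of cells $n_0<n_1<\cdots$ of one of two types.

- **Type A.** There is a box $B_m=(\rho;\sigma_0,\ldots,\sigma_r)$, with $m\le n_0$ and $\rho$ a prefix of $p$, such that each $n_l$ has round $i=l\bmod(r+1)$ and a label extending $\sigma_i$.
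- **Type B.** All the cells have the same odd round, and for no $l$ is the label of $n_{2l}$ a proper prefix of the label of $n_{2l+1}$.

Type A records a win of I. Type B records that II failed to specify a move.

A marking is *certified* if some certificate consists of 1-cells. Every certificate has arbitrarily late tails that are certificates. Hence **changing finitely many marks does not affect whether a marking is certified**.

Let $T_p$ consist of the nonempty finite increasing sequences that satisfy condition A or B as far as they go. Once $n_0$ is fixed, there are only finitely many alternatives. Therefore an infinite sequence is a certificate exactly when all its nonempty initial segments lie in $T_p$. Define
$$t_p(m)=1\iff m=\sum_{l\le r}32^{\,n_l+1}\ \text{ for some }(n_0,\ldots,n_r)\in T_p.$$
Each bit of $t_p$ depends on finitely many bits of $p$, so $p\mapsto t_p$ is continuous.

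### 4.2 The languages

Put
$$D_0=bb+aba^*b+ba^*ba+aba^*ba,\qquad D_1=bab,\qquad D_2=baab,$$
and let $D=D_0+D_1+D_2$. The three languages are disjoint. Every word of $D$ contains exactly two $b$'s, and none begins or ends with $aa$. Also, $ba^mb\in D$ only if $m\le2$.

Next put
$$H_n=a^*\setminus\{a^{n+2}\},\qquad E_n=b+abH_n,\qquad E'_n=b+H_nba,\qquad K_n=E_nE'_n.$$
For $s\in\{1,2\}$ we have $H_n(1+a^s)=a^*$. Consequently
$$K_n\subsetneq D_0,\qquad E_n(1+a^s)E'_n=D_0+D_s.\tag{1}$$

**Lemma 4.** *After factors equal to $1$ are deleted, every finite factorization of $K_n$ into languages is either $(K_n)$ or $(E_n,E'_n)$.*

*Proof.* Within each factor, all words have the same number of $b$'s. The only word of $K_n$ that both begins and ends with $b$ is $bb$.

Suppose $K_n=XZY$ with $Z\subseteq a^*$. Factoring $bb$ gives $1\in Z$, $b^i\in X$ and $b^{2-i}\in Y$ for some $i$. Assume $a^m\in Z$ with $m>0$.

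If $i=1$, then $ba^mb\in K_n$, which is false. If $i=0$, then $Y$ and $a^mY$ are contained in $K_n$, so every word of $Y$ begins with $b$. Since $abab\in K_n$ and $XZ\subseteq a^*$, it follows that $bab\in Y\subseteq K_n$, which is also false. The case $i=2$ is symmetric. Hence $Z=1$.

It remains to consider $K_n=XY$ with one $b$ in each factor. Then $b\in X\cap Y$. The inclusions $Xb,bY\subseteq K_n$ give $X\subseteq E_n$ and $Y\subseteq E'_n$. Each word of $E_nb+bE'_n$ has only one factorization in $E_n\cdot E'_n$, so both inclusions are equalities. ∎

### 4.3 The three products

Let $N_n=32^{n+1}-1$. A *partial marking* is a sequence $\kappa\in\{0,1,2,?\}^{\mathbb N}$. Let $\xi(\kappa)$ be the sequence of languages whose $n$-th block is
$$b,\ W_n,\ b,\ \underbrace{a,\ldots,a}_{N_n},\qquad W_n=\begin{cases}K_n&\text{if }\kappa_n={?},\\ D_{\kappa_n}&\text{otherwise.}\end{cases}$$
Put $\xi=\xi(?,?,\ldots)$.

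The $n$-th block of $\eta$ is the single language
$$\sum_{(q,s,q')\in\Delta_n}a^{16-q}\,bD_sb\,a^{q'}$$
followed by $N_n-16$ entries $a$. Thus $\eta$ has finitely many distinct entries.

Finally, put
$$J=(1+bA^*)\,bbabb,\qquad \zeta=(J,\ a+t_p(1)J,\ a+t_p(2)J,\ \ldots).$$
The sequence $\zeta$ acts like a two-tape Büchi automaton with $t_p$ on its second tape. The power of such automata to express analytic conditions is due to Finkel [4, 5].

Only $\zeta$ depends on $P$ and $p$. We shall prove
$$p\in P\iff[\xi]\le[\eta]\vee[\zeta].\tag{2}$$

Write $L(z)$ for the set of *infinite* words in the language of $z$. For a marking $k$, put
$$w(k)=\prod_n bb\,a^{k_n}\,bb\,a^{N_n}\ \in A^\omega.$$
Every word of $L(\eta)$ has the form
$$\prod_n b\,d_n\,b\,a^{N_n+q'_n-q_{n+1}},\qquad (q_n,s_n,q'_n)\in\Delta_n,\quad d_n\in D_{s_n}.\tag{3}$$

**Lemma 5.** *Let $k$ be a marking.*

(a) *If $k$ is legal, then $[\xi(k)]\le[\eta]$ holds throughout $\mathbf K$.*

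(b) *If $k$ is certified, then $[\xi(k)]\le[\zeta]$ holds throughout $\mathbf K$.*

(c) *If $w(k)\in L(\eta)$, then $k$ is legal.*

(d) *If some word of $L(\zeta)$ shares a tail with $w(k)$, then $k$ is certified.*

*Proof.* (a) Take a run $(q_n)$ on $k$. Regroup $\xi(k)$ into the entries $a^{16-q_n}bD_{k_n}ba^{q_{n+1}}$, each followed by $N_n-16$ entries $a$. Apply Lemma 1(b).

(b) Take a certificate $(n_l)$ of 1-cells. Keep the $N_{n_l}$ final entries $a$ of each block $n_l$. Each segment before or between these runs is either $b,D_1,b$, or begins with a further $b$ and ends with $b,D_1,b$. In the latter case, enlarge every intervening entry to $A^*$. Lemma 1(b) permits this because $\xi(k)$ has finitely many distinct entries.

Multiplying out each segment gives $bbabb$ or $bA^*bbabb$. Segment $r$ now has index $\sum_{l<r}32^{n_l+1}$, where the entry of $\zeta$ contains $J$. All other entries are $a$. Apply Lemma 1(b) again.

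(c) Comparing $w(k)$ with (3) gives $s_n=k_n$ and $q'_n=q_{n+1}$ for all $n$.

(d) Factor the word according to $\zeta$, and call the factors in $J$ *jumps*. There are infinitely many jumps, since there are infinitely many $b$'s. Let $0<m_0<m_1<\cdots$ be the indices of all sufficiently late jumps, so that they lie in the common tail.

Each jump ends in $bbabb$. The jump at $m_r$ therefore ends just before the run $a^{N_{n_r}}$ of some 1-cell $n_r$, and $n_0<n_1<\cdots$. Since jumps begin with $b$, exactly $N_{n_r}$ factors $a$ follow, and then another jump. Thus
$$m_{r+1}=m_r+32^{n_r+1}.$$
In particular $m_r\le m_0+32^{n_r+1}/31$. After discarding finitely many jumps, we may assume $m_0<32^{n_0+1}$.

We have $t_p(m_r)=1$ for every $r$. So $m_0$ codes a sequence in $T_p$ whose entries are less than $n_0$. By uniqueness of base-32 expansions, appending $n_0,\ldots,n_{r-1}$ gives the sequence coded by $m_r$, which also lies in $T_p$. We obtain a certificate with all but finitely many cells marked 1. Hence $k$ is certified. ∎

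## 5. If I wins, the inequality holds

Work in the free algebra of $\mathbf K$, and put $v=[\eta]\vee[\zeta]$. Call a partial marking $\kappa$ *unresolved* if $[\xi(\kappa)]\not\le v$.

Let $M$ be a set of ?-cells of $\kappa$, and let $s\in\{1,2\}$. For $n\in M$, split $K_n$ as $E_n,1,E'_n$ and enlarge the middle entry to $1+a^s$, using Lemma 1(b). By (1) and Lemma 1(a),
$$[\xi(\kappa)]\le\bigvee_{\kappa'}[\xi(\kappa')],$$
where $\kappa'$ ranges over the ways of marking each cell of $M$ by $0$ or $s$. We call this *offering $s$ on $M$*. If $\kappa$ is unresolved, then so is some outcome $\kappa'$.

An unresolved $\kappa$ has no certificate among its 1-cells. Otherwise, offer 2 on all its ?-cells. Every outcome is a certified marking, contrary to Lemma 5(b).

Suppose I has a winning strategy in $\mathcal G_p$, but $\kappa^0=(?,?,\ldots)$ is unresolved. We construct unresolved partial markings $\kappa^i$ and a play $\gamma$ following the strategy. Stage $i$ marks only cells of round $i$. Let $C_i$ be the set of columns $j\ge i$ whose groups of rounds less than $i$ are all answered in $\kappa^i$.

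- If $i$ is even, the strategy supplies $\gamma_i$. Offer 1 on the cells $(j,i,\gamma_i|_j)$ with $j\in C_i$.
- If $i$ is odd, offer 1 on all cells of the groups $(j,i)$ with $j\in C_i$.

Let $\kappa^{i+1}$ be an unresolved outcome.

*Every $C_i$ reached in this way is infinite.* Suppose $C_i$ is finite. Mark the finitely many ?-cells in its columns by 0. By (1) and Lemma 1(b), the result is still unresolved. Now offer 2 on all remaining ?-cells.

Every outcome is legal. Condition (L1) holds because 1 was offered only after all earlier groups of the column had been answered. Condition (L2) is clear in the columns of $C_i$. In any other column $j$, a first unanswered group $(j,r)$ has $r<i$ and $j\in C_r$. All its cells offered at stage $r$ received 0, which gives (L2). By Lemma 5(a), no outcome is unresolved, a contradiction.

Since $C_{i+1}$ is infinite, $\kappa^{i+1}$ has infinitely many 1-cells of round $i$. If $i$ is odd, they contain no certificate of type B. From some point on, their labels therefore form a strictly increasing chain under the prefix order. Let II's move $\gamma_i$ be the union of that chain. This completes the construction.

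For every $i$, each finite prefix of $\gamma_i$ is extended by the labels of infinitely many 1-cells of round $i$. As I's strategy wins, $(p,\gamma)$ lies in some box $(\rho;\sigma_0,\ldots,\sigma_r)$. Then $\kappa^{r+1}$ has a certificate of type A among its 1-cells, a contradiction.

Hence **if $p\in P$, the inequality in (2) holds throughout $\mathbf K$.**

## 6. If II wins, the inequality fails

Fix a winning strategy $\tau$ for II in $\mathcal G_p$. We construct a saturated set that contains $\eta$ and $\zeta$ but not $\xi$.

### 6.1 Safe pairs

Let $k$ be a marking and let $O\subseteq k^{-1}(0)$. Think of $O$ as the set of cells not yet decided. A cell is *available* if it lies in $O$ or is marked 2.

The pair $(k,O)$ is *safe* if there are a stage $i\in\mathbb N$ and a play $\gamma$ following $\tau$ such that:

- **(C1)** There is no 1-cell of round $i$ or later.
- **(C2)** For $r<i$, every string extended by the labels of infinitely many 1-cells of round $r$ is a prefix of $\gamma_r$. If $r$ is odd, the labels of these 1-cells, taken in order, form a strictly increasing chain.
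- **(C3)** Infinitely many columns $j\ge i$ are live.

Here column $j$ is *live* if its groups of rounds less than $i$ are answered, its cells of rounds greater than $i$ are available, and its target cells are available. For even $i$, the *target cells* are all cells of the group $(j,i)$. For odd $i$, the only target cell is $(j,i,\gamma_i|_j)$.

The all-zero marking with $O=\mathbb N$ is safe at stage 0. Removing finitely many cells from $O$ preserves safety.

**Lemma 6.** *Let $(k,O)$ be safe.*

(a) *The marking $k$ is not certified. If it is legal, then $O\ne\emptyset$.*

(b) *Let $Q\subseteq O$ and $o:Q\to\{1,2\}$. One can change $k_n$ to $o(n)$ on a subset of $Q$ so that the resulting marking $k'$ is either neither legal nor certified, or makes $(k',O\setminus Q)$ safe.*

*Proof.* (a) Conditions (C1) and (C2) exclude certificates of type B. They also show that a certificate of type A would put $(p,\gamma)$ in a box of $U$, although $\gamma$ follows $\tau$.

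In a live column $j$, the first unanswered group is $(j,i)$. If $k$ is legal, (L2) gives a target cell marked 0. Being available, it lies in $O$.

(b) Call $n\in Q$ an *$o(n)$-offer*, and say it is *accepted* if its mark is changed. Accept all 2-offers. Accept only the 1-offers specified below.

Suppose a live column has a 1-offer in a round greater than $i$. Accept that one offer. Then (L1) fails. Since only one new 1-cell was added, $k'$ is not certified.

Otherwise, call a live column *hit* if one of its target cells is a 1-offer. If finitely many columns are hit, accept no 1-offers. The other live columns remain live, so the new pair is safe at stage $i$.

If infinitely many columns are hit, choose in each a target cell that is a 1-offer. We pass to an infinite subsequence of these cells.

- If $i$ is odd, their labels are prefixes of $\gamma_i$ of unbounded length. Choose a subsequence on which the labels strictly increase.
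- If $i$ is even, diagonalize so that, for each string $\sigma$, the truth value of "the label extends $\sigma$" is eventually constant. The strings for which it is eventually true form a chain. Replace $\gamma_i$ by an element of $\mathcal N$ extending all of them, and continue the play according to $\tau$.

Accept the cells of the subsequence. Conditions (C1) and (C2) hold at stage $i+1$. In their columns, all cells of rounds greater than $i$ remain available. Those columns with $j\ge i+1$ are therefore live at stage $i+1$. ∎

### 6.2 Windows

Put $\Omega=L(\eta)\cup L(\zeta)$. For $n\ge0$, the *$n$-th window* of a word is the factor strictly between its $(4n+1)$-st and $(4n+4)$-th occurrences of $b$, if these exist. In (3), it is $d_n$. Let $\pi_n(z)$ be the set of $n$-th windows of words in $L(z)$.

**Lemma 7.** *Let $z=(Z_j)$. Suppose $w(k)\in L(z)\subseteq\Omega$ and $k$ is not certified.*

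(a) *Within each $Z_j$, all words have the same number of $b$'s. Consequently, the part of a word of $Z_j$ that falls in window $n$ does not depend on the words chosen from the other entries.*

(b) *Let $Z_j^{(n)}$ be the set of these parts. Then*
$$\pi_n(z)=Z_0^{(n)}Z_1^{(n)}\cdots\subseteq D,$$
*and all but finitely many factors equal $1$.*

(c) *For a fixed $R$, only finitely many languages occur as $Z_j^{(n)}$ with $Z_j=R$, as $j$ and $n$ vary.*

*Proof.* Write $w(k)=u_0u_1\cdots$ with $u_j\in Z_j$. Replacing finitely many $u_j$ by other words of the same entries gives a word of $\Omega$ sharing a tail with $w(k)$. By Lemma 5(d), this word lies in $L(\eta)$.

Suppose that replacing one $u_j$ changes its number of $b$'s by $d$. For large $n$, the run of $a$'s after the $(4n+4)$-th $b$ of the new word is the run after the $(4n+4-d)$-th $b$ of $w(k)$. By (3), its length is within 15 of $N_n$. The only such run in $w(k)$ follows the $(4n+4)$-th $b$. So $d=0$, proving (a).

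Let $c_j$ be the number of $b$'s in $u_0\cdots u_{j-1}$. Since $c_j\to\infty$, each window depends on finitely many entries. This gives the product formula. It also shows that every element of $\pi_n(z)$ occurs in a word obtained by finitely many replacements. That word lies in $L(\eta)$, so the window lies in $D$.

Finally, $Z_j^{(n)}$ depends only on $Z_j$ and $c_j-4n$. If the words of $R=Z_j$ have $e$ occurrences of $b$, then $Z_j^{(n)}=1$ unless $-e<c_j-4n<4$. This proves (c). ∎

### 6.3 The saturated set

A *witness* for $z$ is a safe pair $(k,O)$ such that
$$w(k)\in L(z),\qquad \pi_n(z)=K_n\quad\text{for all }n\in O.$$
Call $z$ *obstructed* if $L(z)\not\subseteq\Omega$ or $z$ has a witness. Let $I$ be the set of unobstructed sequences.

**Lemma 8.** *The set $I$ satisfies* (S0), (S1) *and* (S2).

*Proof.* Being obstructed depends only on $L(z)$, and a sequence with $L(z)=\emptyset$ is unobstructed. This gives (S1) and (S0).

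Let $Z_j=R$ for all $j\in M$. We must show that $z$ is obstructed if and only if some $M$-selection is obstructed. The set $L(z)$ is the union of the sets $L(z')$ over all $M$-selections $z'$. This settles the case $L(z)\not\subseteq\Omega$, so assume $L(z)\subseteq\Omega$. By Lemma 6(a), Lemma 7 applies to every sequence considered below.

*Suppose $z$ has a witness $(k,O)$.* Choose a selection $z'$ with $w(k)\in L(z')$. For $n\in O$, Lemmas 7(b) and 4 show that every $Z_j^{(n)}$ is one of $1,E_n,E'_n,K_n$. Each of the last three determines $n$.

By Lemma 7(c), for all but finitely many $n\in O$ we therefore have $Z_j^{(n)}=1$ for every $j\in M$. For these $n$, passing to the selection does not change the set of windows, so $\pi_n(z')=K_n$. Removing the exceptions from $O$ gives a witness for $z'$.

*Suppose a selection $z'=(Z'_j)$ has a witness $(k,O)$.* Fix a factorization $w(k)=u_0u_1\cdots$ with $u_j\in Z'_j$. Let
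$$Q=\{n\in O:\pi_n(z)\ne K_n\},$$
and consider $n\in Q$.

By Lemma 4, the nontrivial factors $Z_j'^{(n)}$ are either $K_n$ at one index $j_1=j_2$, or $E_n$ and $E'_n$ at indices $j_1<j_2$. These indices are outside $M$, since the selected entries are singletons. So $z$ has the same factors at $j_1$ and $j_2$.

Every other $Z_j^{(n)}$ contains the empty word. It is contained in $a^*$, because all windows have exactly two $b$'s. Since $\pi_n(z)\ne K_n$, one such factor $Z_j^{(n)}$ contains a word $a^m$ with $m>0$.

Both $abb$ and $bba$ lie in $K_n$. If $j<j_1$, then $a^mabb\in\pi_n(z)\subseteq D$, which is impossible. If $j>j_2$, then $bba\,a^m\in D$, which is also impossible. Hence $j_1<j<j_2$.

It follows that the words of $Z_j$ lie entirely between the two $b$'s of window $n$. Thus $u_j$ is empty and $a^m\in Z_j$. Moreover $ba^mb\in\pi_n(z)\subseteq D$, so $m\in\{1,2\}$. Put $o(n)=m$ and $j(n)=j$.

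Replacing $u_{j(n)}$ by $a^{o(n)}$ changes the mark of cell $n$ from 0 to $o(n)$, and changes nothing else. The indices $j(n)$ are distinct, so these replacements can be made on any subset of $Q$ simultaneously. In particular, $w(k')\in L(z)$ for the marking $k'$ supplied by Lemma 6(b).

Since $w(k')\in\Omega$, Lemma 5(c,d) shows that $k'$ is legal or certified. Therefore $(k',O\setminus Q)$ is safe, and it is a witness for $z$. ∎

We now locate the three sequences.

- We have $\xi\notin I$, since the all-zero marking with $O=\mathbb N$ is a witness.
- We have $\zeta\in I$, since a witness would contradict Lemmas 5(d) and 6(a).
- We have $\eta\in I$. If $(k,O)$ were a witness, then $k$ would be legal by Lemma 5(c), and Lemma 6(a) would give some $n\in O$. Since $k_n=0$, we would have $\pi_n(\eta)\supseteq D_0\supsetneq K_n$, a contradiction.

By Proposition 2, **if $p\notin P$, the inequality in (2) fails in the free algebra of $\mathbf K_0^+$.**

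All four classes lie between $\mathbf K_0^+$ and $\mathbf K$. Together with §5, this proves (2) for each of them. Thus $p\mapsto t_p$ continuously reduces $P$ to the set defined by $(*)$. An inequality $u\le v$ is the equation $u\vee v=v$, and §2 gave the inductive upper bound. This proves part 3 and completes the proof of the Theorem. ∎

## 7. Consequences

Both corollaries hold for all four classes, over two generators.

**Corollary 9.** *There is no semantics assigning to each term $F$ a subset $\|F\|$ of a fixed Polish space such that the relation $x\in\|F\|$ is projective and $\|F\|=\|G\|$ holds exactly for the valid identities. There is also no sound and complete proof system for these identities whose proofs are coded by reals and checked by a projective condition.*

*Proof.* Either would make the word problem projective. ∎

Thus the failure of the language model cannot be repaired by passing to other projectively defined sets of countable words or trees.

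**Corollary 10.** *From a sentence $\varphi$ of second-order arithmetic one can compute a program for a sequence $t\in2^{\mathbb N}$ such that, provably in ZFC, $(*)$ is valid if and only if $\varphi$ holds. In particular, there is a single identity between computable terms that is valid if and only if every real is constructible. If ZFC is consistent, it does not decide this identity.*

*Proof.* Put $\varphi$ in Kleene normal form, with alternating quantifiers over $\mathcal N$ and an effectively open matrix [9]. This gives a game as in Lemma 3, independent of $p$, whose boxes are computably enumerable. Index the boxes by the steps at which they are enumerated. Then $T_p$ and $t_p$ are computable, uniformly in $\varphi$, and (2) applies.

"Every real is constructible" is expressible in second-order arithmetic. It holds in Gödel's constructible universe and fails after a Cohen real is added. ∎

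## References

1. Z. Ésik, U. Fahrenberg, A. Legay, *\*-Continuous Kleene ω-algebras*, arXiv:1501.01118; short version in DLT 2015. Numbering refers to the arXiv version.
2. Z. Ésik, U. Fahrenberg, A. Legay, K. Quaas, *An algebraic approach to energy problems I: \*-continuous Kleene ω-algebras*, Acta Cybernetica 23 (2017), 203–228.
3. Z. Ésik, D. Kozen, *On free ω-continuous and regular ordered algebras*, arXiv:1612.02106.
4. O. Finkel, *On the topological complexity of infinitary rational relations*, arXiv:0803.1841.
5. O. Finkel, *On the accepting power of 2-tape Büchi automata*, arXiv:0712.0165.
6. D. Gale, F. M. Stewart, *Infinite games with perfect information*, Annals of Mathematics Studies 28 (1953), 245–266.
7. D. Kozen, *On Kleene algebras and closed semirings*, MFCS 1990, LNCS 452, 26–47.
8. Y. N. Moschovakis, *The game quantifier*, Proc. Amer. Math. Soc. 31 (1972), 245–250.
9. Y. N. Moschovakis, *Descriptive Set Theory*, 2nd ed., American Mathematical Society, 2009.
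10. L. Mulder, D. Pous, J. Wagemaker, *Continuous algebras with hypotheses*, CONCUR 2026; arXiv:2605.18450.
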